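\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title{A short proof that string graphs have the Erd\H{o}s--Hajnal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\maketitle

\begin{abstract}
Tomon proved that among any $n$ curves in the plane there are $n^{c}$ that pairwise intersect or $n^c$ that are pairwise disjoint, where $c>0$ is an absolute constant. We give a short, self-contained proof. It assumes neither the separator theorem for string graphs nor the Fox--Pach theorem on dense string graphs.
\end{abstract}

\section{Introduction}

For a graph $G$, write $\alpha(G)$ for the size of a largest independent set and $\omega(G)$ for the size of a largest clique. A family of graphs has the \emph{Erd\H{o}s--Hajnal property} if, for some $c>0$, all its members satisfy $\max\{\alpha(G),\omega(G)\}\geq |V(G)|^c$. Erd\H{o}s and Hajnal \cite{EH} conjectured that forbidding any one induced subgraph gives such a family.

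Many examples come from geometry. A \emph{string} is a continuous image of $[0,1]$ in the plane. In a \emph{string graph}, the vertices are strings and the edges are the intersecting pairs. The Erd\H{o}s--Hajnal property was established for $x$-monotone strings by Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT}, and for strings with a bounded number of intersections per pair by Fox, Pach and T\'oth \cite{FPT}. For arbitrary strings, Fox and Pach \cite{FP14} obtained the bound $n^{\Omega(1/\log\log n)}$. Tomon \cite{T} then settled the problem, which goes back to Alon et al.\ \cite{APPRS}.

\begin{theorem}[Tomon]\label{thm:main}
For some absolute constant $c>0$, every string graph $G$ on $n\geq 1$ vertices satisfies $\max\{\alpha(G),\omega(G)\}\geq n^c$.
\end{theorem}

Tomon's proof combines two substantial earlier theorems on string graphs with a new theorem on partial orders. We replace each of the three by a short direct argument. The only outside facts we use are the Ramsey bound $R(3,5)\leq 15$ and elementary plane topology.

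\section{Overview of the proof}

For an integer $t\geq 2$ and a real $s>0$, a \emph{$t$-blockade of width $s$} in a graph consists of $t$ disjoint vertex sets, called blocks, each of size at least $s$. It is \emph{complete} if all edges between different blocks are present, and \emph{anticomplete} if none are. Following \cite{T}, we deduce Theorem~\ref{thm:main} from a statement about blockades.

\begin{theorem}\label{thm:blockade}
For some absolute constant $\delta>0$, every string graph on $n\geq 2$ vertices has, for some $t\geq 2$, a complete or anticomplete $t$-blockade of width $\delta n/t^{10}$.
\end{theorem}

\noindent
\textbf{Previous approach:} For a sparse string graph, Lee's separator theorem \cite{L} gives an anticomplete $2$-blockade of linear width. A dense string graph contains a dense incomparability graph, by a theorem of Fox and Pach \cite{FP12}. In that subgraph, Tomon finds a complete blockade by two nested algorithms that use dyadic degree classes and random sampling. The core of this last step was isolated by Pach and Tomon \cite{PT} and strengthened by Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}. Using their lemmas instead still leaves both geometric theorems to be proved.

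\bigskip

\noindent
\textbf{New ideas:} In Section~\ref{sect:poset}, one extremal choice and one greedy pass replace the algorithms. This is an instance of the iterative sparsification method of Nguyen, Scott and Seymour \cite{NSS}, preceded by a count of three-element chains as in Fox and Pham \cite{FPh}. A reader who accepts \cite{L} and \cite{FP12}, as the original proof does, needs only Sections~\ref{sect:poset} and~\ref{sect:EH}, which take about a page.

Section~\ref{sect:strings} removes the need for those two theorems. In the dense case, we use Fox and Pach's idea \cite{FP12} of ordering subcurves that run between two fixed curves. However, we do not need these subcurves to intersect each other often. It suffices that many other arcs meet them, and we arrange this by comparing the orders in which strings first meet their neighbors.

In the sparse case, we prove a weak form of the separator theorem; for the full theorem, see \cite{L} and the recent treatment in \cite{DRSW}. We follow the outline of Lipton and Tarjan \cite{LT}, with vertices weighted by their degrees. Our shortest paths may cross in the plane, so we replace their choice of a fundamental cycle by a parity argument, modeled on Gromov's proof of the topological overlap theorem \cite{G}.

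\bigskip

\noindent
\textbf{Notation:} The set $N[v]$ consists of $v$ and its neighbors, and $N[P]=\bigcup_{v\in V(P)}N[v]$ for a path $P$. The \emph{incomparability graph} of a poset joins two elements when they are incomparable. A \emph{linear extension} of a partial order is a total order containing it.

\section{Incomparability graphs}\label{sect:poset}

\begin{lemma}\label{lem:poset}
For every poset with $m\geq 1$ elements, either
\begin{enumerate}
\item its incomparability graph has a complete $t$-blockade of width $m/t^{10}$ for some $t\geq 2$, or
\item there are at least $m^3/2^{11}$ triples $(p,q,r)$ with $p\preceq q\preceq r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonempty subset $S$, let $\Delta(S)=\max_{x\in S}|\{y\in S:y\succeq x\}|$, so $\Delta(S)\geq 1$. Suppose that the second outcome fails. Then fewer than $m/2$ elements $q$ have both $|\{p:p\preceq q\}|\geq m/32$ and $|\{r:r\succeq q\}|\geq m/32$. After reversing the order if necessary, we get a set $S$ with $|S|\geq m/4$ and $\Delta(S)\leq m/32$. Thus, with $t=2$,
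\begin{equation}\label{eq:choice}
|S|\geq m/t^2\qquad\text{and}\qquad \Delta(S)\leq |S|/t^3.
\end{equation}
Now choose an integer $t\geq 2$ and a set $S$ satisfying \eqref{eq:choice} with $t$ as large as possible. The maximum exists because \eqref{eq:choice} implies $t^3\leq m$.

Take disjoint sets $I_1,\dots,I_t\subseteq S$ of size $\lfloor |S|/t\rfloor$ that follow one another in a linear extension. We choose $x_i\in I_i$ for $i=1,\dots,t$ in turn. Let $R_i$ be obtained from $I_i$ by deleting every $y$ such that $y\succeq x_j$ for some $j<i$. Then
\[
|R_i|\geq \frac{|S|}{t}-1-(t-1)\Delta(S)\geq \frac{|S|}{t}-t\Delta(S)\geq \frac{|S|}{t^2}\geq \frac{m}{t^4}.
\]
By maximality, $t^2$ and $R_i$ do not satisfy \eqref{eq:choice}, so $\Delta(R_i)>|R_i|/t^6\geq m/t^{10}$. Choose $x_i\in R_i$ such that $X_i=\{y\in R_i:y\succeq x_i\}$ has $\Delta(R_i)$ elements.

Let $i<j$, $y\in X_i$ and $z\in X_j$. The linear extension rules out $z\preceq y$. If $y\preceq z$, then $x_i\preceq z$, contrary to $z\in R_j$. Hence $X_1,\dots,X_t$ give the first outcome.
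\end{proof}

Tomon's theorem on partial orders follows at once. Suppose that an $n$-vertex incomparability graph has $\Omega(n^2)$ edges, so that $\Omega(n)$ vertices have degree $\Omega(n)$. Apply Lemma~\ref{lem:poset} to the set of neighbors of each of them. If the second outcome always occurs, then by averaging, some pair $p\preceq r$ has $\Omega(n)$ common neighbors and $\Omega(n)$ elements $q$ with $p\preceq q\preceq r$. By transitivity, these two sets form a complete $2$-blockade. So in every case there is a complete $t$-blockade of width $\Omega(n/t^{10})$ for some $t\geq 2$.

\section{The quasi-Erd\H{o}s--Hajnal property}\label{sect:EH}

Theorem~\ref{thm:blockade} gives what Tomon calls the \emph{quasi-Erd\H{o}s--Hajnal property}. He showed that it implies Theorem~\ref{thm:main}. We include the deduction, in the form used in \cite{CSSS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:blockade}]
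Fix $C>0$ such that $\delta/t^{10}\geq t^{-C}$ for all $t\geq 2$. We show by induction that $\alpha(G)\omega(G)\geq n^{1/C}$, which gives the theorem with $c=1/(2C)$. The case $n=1$ is trivial. For $n\geq 2$, let $G_1,\dots,G_t$ be induced by the blocks from Theorem~\ref{thm:blockade}. If the blockade is complete, then $\omega(G)\geq\sum_i\omega(G_i)$. If it is anticomplete, then $\alpha(G)\geq\sum_i\alpha(G_i)$. In both cases,
\[
\alpha(G)\omega(G)\geq\sum_{i=1}^t\alpha(G_i)\omega(G_i)\geq t\,(n/t^C)^{1/C}=n^{1/C}.\qedhere
\]
\end{proof}

\section{String graphs}\label{sect:strings}

It remains to prove Theorem~\ref{thm:blockade}. By a routine approximation \cite[Section~2]{M}, we may assume that the strings are simple polygonal arcs, that any two have finitely many common points, and that no point lies on three strings. Call an $n$-vertex graph \emph{sparse} if at least $n/2$ of its vertices satisfy $|N[v]|\leq n/1000$, and \emph{dense} otherwise.

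\subsection{Dense string graphs}

In this subsection, $G$ is a dense string graph on $n$ vertices, $n$ exceeds a large absolute constant, and all constants in $\Omega(\cdot)$ are absolute. Give each string a direction. We first shorten the strings so as to create many induced claws.

\begin{lemma}\label{lem:claws}
One can choose a subarc $x'$ of every string $x$ so that, for $\Omega(n^4)$ quadruples $(w,x,y,z)$ of distinct strings, the arcs $x',y',z'$ are pairwise disjoint and all meet $w$.
\end{lemma}

\begin{proof}
Each string $x$ ranks the other strings. Its neighbors come first, in the order in which $x$ first meets them, and the rest follow in any order. Let $\rk_x(y)\in\{1,\dots,n-1\}$ be the position of $y$. Call a pair $\{x,y\}$ \emph{bad} for a third string $w$ if
\[
\rk_x(y)<\rk_x(w)\qquad\text{and}\qquad \rk_y(x)<\rk_y(w).
\]
Among three strings, at most one pair is bad for the third, since two such pairs would impose opposite inequalities on their common member. Call $(w,x,y,z)$ \emph{good} if $x,y,z$ are distinct neighbors of $w$ and no two of them form a bad pair for $w$.

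Every set consisting of a string and $15$ of its neighbors contains a good quadruple. This is clear if three of the neighbors are pairwise disjoint. Otherwise, as $R(3,5)\leq 15$, the set contains a clique of size $6$. The clique has $20$ triples, so for one of its members $w$, at most three pairs of the other five members are bad. Three pairs in a five-element set cannot be pairwise disjoint, so deleting two of the five destroys all these bad pairs. The remaining three form a good quadruple with $w$.

As $G$ is dense, there are $\Omega(n^{16})$ such sets, and each quadruple lies in at most $n^{12}$ of them. So there are at least $7\eta n^4$ good quadruples, for an absolute constant $0<\eta<1$. Discard those in which $0<\rk_u(v)-\rk_u(w)\leq\eta n$ for some distinct $u,v\in\{x,y,z\}$. We discard at most $6\eta n^4$ quadruples, so at least $\eta n^4$ remain.

For each string $u$, choose a real $k_u\in[1,2n]$ uniformly and independently. Let $u'$ be an initial subarc of $u$ that meets exactly those neighbors $v$ of $u$ with $\rk_u(v)\leq k_u$. For each remaining quadruple, with probability at least $(\eta/2)^3$ we have
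\[
\rk_u(w)\leq k_u\leq \rk_u(w)+\eta n\qquad\text{for all }u\in\{x,y,z\}.
\]
In this event, $x',y',z'$ all meet $w$. Moreover, any two of $x,y,z$ can be named $u,v$ so that $\rk_u(v)>\rk_u(w)$. Then $\rk_u(v)>\rk_u(w)+\eta n\geq k_u$, so $u'$ is disjoint from $v$. The lemma follows by taking expectations.
\end{proof}

\begin{lemma}\label{lem:dense}
For some $t\geq 2$, the graph $G$ has a complete $t$-blockade of width $\Omega(n/t^{10})$.
\end{lemma}

\begin{proof}
Suppose that a string $w$ meets two disjoint arcs $a$ and $b$, and reaches $a$ first. Let $w[a,b]$ be the subarc of $w$ that ends at the first point of $w$ on $b$ and starts at the last preceding point on $a$.

Consider a quadruple from Lemma~\ref{lem:claws}. Follow $w$ until it has met all three arcs, and then go backwards until both of the other two arcs have been met again. This shows that, after permuting $x,y,z$, the arc $y'$ meets $w[x',z']$. By averaging, we can fix disjoint arcs $a=x'$ and $b=z'$ that occur in this way with $\Omega(n^2)$ pairs $(w,y)$. Hence there is a set $Y$ of $\Omega(n)$ strings such that, for each $y\in Y$, the arc $y'$ avoids $a\cup b$ and meets $w[a,b]$ for $\Omega(n)$ strings $w$.

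Add a point at infinity and cut the resulting sphere open along $a$ and $b$. We obtain a closed annulus in which each $w[a,b]$ joins the two boundary circles. Unroll the annulus to its universal cover $\mathbb{R}\times[0,1]$. The lifts of $w[a,b]$ are disjoint arcs $w^i=w^0+(i,0)$, $i\in\mathbb{Z}$, each separating the strip into a left and a right part. Partially order all these lifts by putting $\sigma\prec\tau$ if $\sigma$ is disjoint from $\tau$ and lies to its left. By the separation property,
\begin{itemize}
\item[(i)] incomparable lifts intersect, and
\item[(ii)] if $\sigma_1\preceq\sigma_2\preceq\sigma_3$, then every arc in the strip that meets $\sigma_1$ and $\sigma_3$ also meets $\sigma_2$.
\end{itemize}

For $y\in Y$, fix a lift $\tilde y$ of $y'$. For each $w$ such that $w[a,b]$ meets $y'$, choose one lift $w^i$ that meets $\tilde y$. The chosen lifts form a poset $\Pi_y$ of size $\Omega(n)$, to which we apply Lemma~\ref{lem:poset}. If the first outcome occurs for some $y$, we are done by (i).

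Otherwise, there are $\Omega(n^4)$ quadruples of strings $(y,p,q,r)$ such that $y\in Y$ and $\Pi_y$ contains lifts $p^i\preceq q^\ell\preceq r^j$. By averaging, we can fix $p$, $r$ and a set $Y_0\subseteq Y$ of size $\Omega(n)$ such that each $y\in Y_0$ occurs in this way with $\Omega(n)$ strings $q$. For $k\in\mathbb{Z}$, let
\[
Q_k=\{q: p^0\preceq q^\ell\preceq r^k\text{ for some }\ell\in\mathbb{Z}\}.
\]
Since $r^k\prec r^{k+1}$, we have $Q_k\subseteq Q_{k+1}$. For $y\in Y_0$, put $k(y)=j-i$, where $p^i,r^j\in\Pi_y$. Translating $\Pi_y$ and $\tilde y$ by $(-i,0)$, we see that $|Q_{k(y)}|=\Omega(n)$ and, by (ii), that $y$ meets every string in $Q_{k(y)}$. So for $k=\min_{y\in Y_0}k(y)$, every string in $Y_0$ meets every string in $Q_k$. Disjoint subsets of $Y_0$ and $Q_k$ of size $\Omega(n)$ form a complete $2$-blockade.
\end{proof}

\subsection{Sparse string graphs}

The next lemma shows that the neighborhoods of two paths suffice to split a string graph.

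\begin{lemma}\label{lem:paths}
Let $G$ be a string graph, $\rho$ a vertex, and $M$ a set of at least $24$ vertices. Suppose that every vertex $v$ is joined to $\rho$ by a path $P_v$ with $|N[P_v]\cap M|\leq k$. Then $M$ has two disjoint subsets, each of size at least $|M|/4-2k$, with no edges between them.
\end{lemma}

\begin{proof}
View the union of the strings as a plane graph whose vertices are the endpoints, corners and intersection points. Add edges to obtain a triangulation $T$. For each string in $M$, put a token in a face incident with one of its vertices. Each vertex of $T$ lies on one or two strings, so each face gets at most $6$ tokens.

We add sets of edges, and sets of faces, modulo $2$. For a set $F$ of faces, let $\partial F$ be the sum of their boundaries. By the Jordan curve theorem, the sum of the edges of any closed walk equals $\partial F$ for exactly two sets $F$, which are complementary.

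Fix a vertex $o$ of $T$ on $\rho$. For each vertex $p$ of $T$, choose a string $v(p)$ through $p$, and a path $\gamma_p$ in $T$ from $o$ to $p$ that lies in the union of the strings of $P_{v(p)}$. For each edge $e=pq$ of $T$, choose a set $F_e$ of faces that holds at most half of the tokens and satisfies
\[
\partial F_e=\gamma_p+e+\gamma_q.
\]
We claim that some $F_e$ holds at least $|M|/4$ tokens. Suppose not, and let $f$ be a face with edges $e_1,e_2,e_3$. The set $F_{e_1}+F_{e_2}+F_{e_3}$ has boundary $e_1+e_2+e_3$, so it is $\{f\}$ or the complement of $\{f\}$. It holds fewer than $3|M|/4\leq |M|-6$ tokens, so
\[
F_{e_1}+F_{e_2}+F_{e_3}=\{f\}.
\]
Sum this over all faces. Each $F_e$ appears twice, so the left side is empty, while the right side is the set of all faces. This contradiction proves the claim.

Take $e=pq$ as in the claim, so that both $F_e$ and its complement hold at least $|M|/4$ tokens. Delete from $M$ the at most $2k$ strings in $N[P_{v(p)}]\cup N[P_{v(q)}]$. A remaining string contains no endpoint of an edge of $\partial F_e$. Hence the faces incident with its vertices are either all in $F_e$ or all outside $F_e$. Strings of different kinds are disjoint, and there are at least $|M|/4-2k$ of each kind.
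\end{proof}

\begin{lemma}\label{lem:sparse}
Every sparse string graph on $n\geq 2$ vertices has an anticomplete $2$-blockade of width $n/200$.
\end{lemma}

\begin{proof}
Put $D=n/1000$ and keep only the vertices with $|N[v]|\leq D$. At least $n/2$ vertices remain; in particular, $n\geq 1000$. If all components now have fewer than $n/4$ vertices, take a minimal union of components with at least $n/8$ vertices. It misses at least $n/8$ of the remaining vertices, and we are done. So we may work inside a component with $m\geq n/4$ vertices.

Define the length of a path $P$ to be $\sum_{x\in V(P)}|N[x]|$. Fix a vertex $\rho$, let $P_v$ be a shortest path from $\rho$ to $v$, and let $d(v)$ be its length. The values of $d$ at adjacent vertices differ by at most $D$. Let $L$ be a median of $d$, so that each of $\{d\leq L\}$ and $\{d\geq L\}$ has at least $m/2$ vertices. There are no edges between $\{d\leq L\}$ and $\{d>L+D\}$, so we may assume that the latter set has fewer than $m/4$ vertices. Then $M=\{L\leq d\leq L+D\}$ satisfies $|M|\geq m/4\geq n/16>24$.

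Let $G'$ be induced by $\{d\leq L+D\}$. For $v\in V(G')$, the path $P_v$ lies in $G'$, and we claim that $|N[P_v]\cap M|\leq 3D$. Indeed, let $x$ be the first vertex of $P_v$, if any, such that $N[x]$ meets $M$. Then $d(x)\geq L-D$, so the part of $P_v$ before $x$ has length at least $L-2D$. The rest of $P_v$ therefore has length at most $3D$, which proves the claim. Applying Lemma~\ref{lem:paths} to $G'$ gives two blocks of size at least $n/64-6D\geq n/200$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blockade}]
For large $n$, apply Lemma~\ref{lem:dense} or Lemma~\ref{lem:sparse}. For bounded $n$, any two vertices form a complete or anticomplete $2$-blockade of width $1$, which suffices if $\delta$ is small enough.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c and M. Sharir, Crossing patterns of semi-algebraic sets, \emph{J. Combin. Theory Ser. A} 111 (2005), 310--326.

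\bibitem{CSSS} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Erd\H{o}s--Hajnal for graphs with no 5-hole, \emph{Proc. London Math. Soc.} 126 (2023), 997--1014.

\bibitem{DRSW} J. Davies, P. Rz\k{a}\.zewski, J. Spalding-Jamieson and B. Walczak, Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs, arXiv:2610.23792.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{FP12} J. Fox and J. Pach, String graphs and incomparability graphs, \emph{Adv. Math.} 230 (2012), 1381--1401.

\bibitem{FP14} J. Fox and J. Pach, Applications of a new separator theorem for string graphs, \emph{Combin. Probab. Comput.} 23 (2014), 66--74.

\bibitem{FPT} J. Fox, J. Pach and Cs. D. T\'oth, Intersection patterns of curves, \emph{J. London Math. Soc.} 83 (2011), 389--406.

\bibitem{FPh} J. Fox and H. T. Pham, A multipartite analogue of Dilworth's theorem, arXiv:2401.00827.

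\bibitem{G} M. Gromov, Singularities, expanders and topology of maps. Part 2, \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem{LMPT} D. Larman, J. Matou\v{s}ek, J. Pach and J. T\"or\H{o}csik, A Ramsey-type result for convex sets, \emph{Bull. London Math. Soc.} 26 (1994), 132--136.

\bibitem{L} J. R. Lee, Separators in region intersection graphs, arXiv:1608.01612.

\bibitem{LT} R. J. Lipton and R. E. Tarjan, A separator theorem for planar graphs, \emph{SIAM J. Appl. Math.} 36 (1979), 177--189.

\bibitem{M} J. Matou\v{s}ek, String graphs and separators, arXiv:1311.5048.

\bibitem{NSS} T. Nguyen, A. Scott and P. Seymour, Induced subgraph density. IV. New graphs with the Erd\H{o}s--Hajnal property, arXiv:2307.06455.

\bibitem{PT} J. Pach and I. Tomon, Erd\H{o}s--Hajnal-type results for ordered paths, arXiv:2004.04594.

\bibitem{T} I. Tomon, String graphs have the Erd\H{o}s--Hajnal property, \emph{J. Eur. Math. Soc.} 26 (2024), 275--287; arXiv:2002.10350.

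\end{thebibliography}

\end{document}
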